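\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\Proj}{\mathscr{P}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\ar}{ar}

\title{Avoiding height~1 identities with a single Horn rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Mottet, Ol\v{s}\'ak, Opr\v{s}al, Pinsker, and Willard proved that
every non-trivial height~1 condition fails in some tractable reduct of a
finitely bounded homogeneous structure which satisfies another such condition.
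They also showed that an $\omega$-categorical structure with less than doubly
exponential orbit growth can satisfy non-trivial height~1 conditions locally
without satisfying any globally.

We give short proofs of both theorems. The structures are read off directly
from the identities to be avoided, and are governed by one Horn rule. Apart
from compactness, the only tool from model theory is Fra\"iss\'e's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{constraint satisfaction problem} $\CSP(\rel B)$ of a relational
structure $\rel B$ asks whether a given finite structure has a homomorphism to
$\rel B$. For finite $\rel B$, its complexity is decided by the height~1
identities of the polymorphism clone $\Pol(\rel B)$. If these identities are all
trivial, that is, if $\Pol(\rel B)$ has a minion homomorphism to the clone
$\Proj$ of projections, then the problem is NP-complete~\cite{BOP}. Otherwise it
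is in~P, by the theorem of Bulatov~\cite{Bul} and Zhuk~\cite{Zhu}. The second
case is always witnessed by one and the same identity, found by
Siggers~\cite{Sig}.

A similar dichotomy has been conjectured for first-order reducts of finitely
bounded homogeneous structures. In the formulation of~\cite{BOP}, the hard
problems are those for which there is a \emph{uniformly continuous} minion
homomorphism $\Pol(\rel B)\to\Proj$. Comparison with the finite case suggests
two questions. Is there again one height~1 condition which witnesses
tractability? And does uniform continuity matter? Bodirsky, Mottet,
Ol\v{s}\'ak, Opr\v{s}al, Pinsker, and Willard answered the first question, and
the second one for a wider class of structures, as follows.

\begin{theorem}[{\cite[Theorem~1.3]{BMOOPW}}]\label{thm:one}
Let $\Sigma$ be a non-trivial height~1 condition. Then some first-order reduct
$\rel B$ of a finitely bounded homogeneous structure has all of the following
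properties:
\begin{enumerate}
\item $\Sigma$ fails in $\Pol(\rel B)$;
\item another non-trivial height~1 condition holds in $\Pol(\rel B)$, which
therefore has no minion homomorphism to $\Proj$;
\item $\CSP(\rel B)$ can be solved in polynomial time.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{BMOOPW}}]\label{thm:two}
For some $\omega$-categorical structure $\rel S$ with less than doubly
exponential orbit growth, minion homomorphisms $\Pol(\rel S)\to\Proj$ exist, but
none of them is uniformly continuous.
\end{theorem}

The original proof of Theorem~\ref{thm:one} first weakens $\Sigma$ to a
condition encoded by a graph which is not 3-colorable. It then takes the
universal graph of Cherlin, Shelah, and Shi~\cite{CSS} that omits homomorphic
images of this graph, and relies on the finitely bounded homogeneous expansion
due to Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}. For Theorem~\ref{thm:two},
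such graphs are encoded on tuples, replaced by model-complete cores, and
superposed. Uniform continuity is then excluded by means of the pseudo-Siggers
theorem~\cite{BP} and the orbit growth theorem of~\cite{BKOPP}. Gillibert,
Jonu\v{s}as, Kompatscher, Mottet, and Pinsker~\cite{GJKMP} later found a direct
argument for this last step and made the signature finite. Their starting point
is still the structure from~\cite{BMOOPW}.

\subsection*{Contributions}

We prove Theorems~\ref{thm:one} and~\ref{thm:two} without any of these results.
We introduce a relation $R_D$ for every subset $D$ of $\Sigma$ and impose the
rule
\[
  R_C\wedge R_D\;\rightarrow\; R_{C\cup D}\qquad (C\cap D=\emptyset),
\]
where $R_\Sigma$ is false. The finite models of this rule amalgamate, and their
limit is the structure $\rel B$. Its finite boundedness and its tractability can
be read off from the rule. Polymorphisms satisfying $\Sigma$ would let the rule
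derive $R_\Sigma$. A quasi near unanimity polymorphism exists because the rule
survives if $R_D$ is allowed a number of errors proportional to $|D|$. The
structure $\rel S$ is obtained from the same rule by adding parameters.

Several ideas are borrowed. Reading a height~1 condition as an instance of
Label Cover is taken from~\cite{BBKO}. Naming the pieces of a forbidden
structure by relations, and moving a piece to the other side of an amalgam, is
the method of~\cite{HN}. What shortens it here is that we name all sets of
identities and take the rule as the \emph{definition} of the class, so that no
analysis of cuts or witnesses is needed. The count of exceptional coordinates in
Lemma~\ref{lem:qnu} adapts \cite[Lemma~4.4]{BMOOPW}, and the use of growing
arities to retain $\omega$-categoricity also follows~\cite{BMOOPW}. Finally,
Lemma~\ref{lem:local} is a reduced form of \cite[Theorem~1.5]{GJKMP}; we prove
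it in full. As in~\cite{BMOOPW}, the signature of $\rel S$ is infinite.

\subsection*{Outline}

Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:systems}
introduces the rule and establishes its two basic properties. We deduce
Theorem~\ref{thm:one} in Section~\ref{sec:one} and Theorem~\ref{thm:two} in
Section~\ref{sec:two}.

\section{Definitions and notation}\label{sec:def}

\subsection{Structures and amalgamation}

Structures are relational, at most countable, and possibly empty. The domain of
$\rel X$ is $X$, substructures are induced, and $[n]=\{1,\dots,n\}$. In the
power $\rel X^n$, a relation holds if it holds in every coordinate.

A structure is \emph{homogeneous} if its automorphisms extend all isomorphisms
between its finite substructures. It is \emph{finitely bounded} if its signature
is finite and the finite structures that embed into it are described by finitely
many forbidden finite substructures. Write $o(k)$ for the number of orbits of
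its automorphism group on $k$-tuples. The structure is
\emph{$\omega$-categorical} if every $o(k)$ is finite. Following~\cite{BMOOPW},
it has \emph{less than doubly exponential orbit growth} if $o(k)/2^{2^k}\to 0$.

\begin{theorem}[Fra\"iss\'e; see {\cite[Section~6.1]{Hod}}]\label{thm:fraisse}
Let $\mathcal K$ be a non-empty class of finite structures in a countable
signature which is closed under isomorphisms and substructures and has countably
many isomorphism types. Suppose that any two members which agree on the
(possibly empty) intersection of their domains are substructures of a common
member. Then there is a countable homogeneous structure, the \emph{limit} of
$\mathcal K$, such that a countable structure embeds into it if and only if all
of its finite substructures are in $\mathcal K$.
\end{theorem}

\subsection{Height 1 conditions and minion homomorphisms}

The clone $\Pol(\rel X)$ consists of the \emph{polymorphisms} of $\rel X$, that
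is, the homomorphisms $\rel X^n\to\rel X$ with $n\geq1$. The projections on
$\{0,1\}$ form the clone $\Proj$. A \emph{height~1 condition} is a finite set of
identities
\[
  f(x_{\pi(1)},\dots,x_{\pi(n)})\approx g(x_{\rho(1)},\dots,x_{\rho(m)}).
\]
A clone \emph{satisfies} the condition if the symbols can be interpreted in the
clone so that these identities hold for all values of the variables. A condition
is \emph{trivial} if $\Proj$ satisfies it, and it \emph{implies} another one if
all clones satisfying the former satisfy the latter. For example, the
\emph{quasi near unanimity} identities
\[
  f(y,x,\dots,x)\approx f(x,y,x,\dots,x)\approx\dots\approx f(x,\dots,x,y)
  \approx f(x,\dots,x)
\]
are non-trivial. For $\ell\geq 3$, we call an $\ell$-tuple \emph{almost
constant} if one value, its \emph{majority value}, occupies all but at most one
of its coordinates.

A \emph{minion homomorphism} $\xi\colon\Pol(\rel X)\to\Proj$ is a map that
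preserves arities and sends $f(x_{\pi(1)},\dots,x_{\pi(n)})$ to
$\xi(f)(x_{\pi(1)},\dots,x_{\pi(n)})$, for all $n$-ary $f$ and all
$\pi\colon[n]\to[m]$. It is \emph{uniformly continuous} if for each $n$ there is
a finite $F\subseteq X$ such that $\xi(f)$ depends only on the restriction of
$f$ to $F^n$, for all $n$-ary $f$.

A minion homomorphism $\Pol(\rel X)\to\Proj$ exists if and only if
$\Pol(\rel X)$ satisfies only trivial height~1 conditions. Indeed, such a map
preserves height~1 identities. Conversely, there are finitely many choices for
each $\xi(f)$, and any finite set of the requirements on $\xi$ amounts to a
height~1 condition satisfied in $\Pol(\rel X)$. If all these conditions are
trivial, then $\xi$ exists by compactness.

\section{Systems associated with height~1 conditions}\label{sec:systems}

Call a height~1 condition \emph{normal} if it cannot be split into two non-empty
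parts without a common symbol, and each of its identities has the form
\begin{equation}\label{eq:normal}
  f(x_{\pi(1)},\dots,x_{\pi(n)})\approx g(x_1,\dots,x_m),
  \qquad f\neq g,\quad \pi\colon[n]\to[m].
\end{equation}

\begin{lemma}\label{lem:normal}
Every non-trivial height~1 condition implies a non-trivial normal one.
\end{lemma}

\begin{proof}
Replace each identity $s\approx t$ in the variables $x_1,\dots,x_m$ by
$s\approx g(x_1,\dots,x_m)$ and $t\approx g(x_1,\dots,x_m)$, with a new symbol
$g$. The result holds in the same clones. Split it into as many non-empty parts
with disjoint sets of symbols as possible. The parts are normal, and they cannot
all be trivial.
\end{proof}

For the rest of this section, $\Sigma$ is a non-trivial normal condition and $V$
is its set of symbols. Note that $|\Sigma|\geq2$, since a single
identity~\eqref{eq:normal} is trivial. The \emph{boundary} $\partial D$ of
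$D\subseteq\Sigma$ is the set of symbols which occur both in $D$ and in
$\Sigma\setminus D$. It has at most $2|D|$ elements, and it is empty only for
$D=\emptyset$ and $D=\Sigma$. We need two observations about disjoint sets
$C,D\subseteq\Sigma$.

\begin{enumerate}
\item[(B1)] Each of $\partial C$, $\partial D$, $\partial(C\cup D)$ is contained
in the union of the other two. Indeed, these are the boundaries of the three
parts $C$, $D$, $\Sigma\setminus(C\cup D)$ of $\Sigma$, and a symbol in the
boundary of one part also occurs in another part.
\item[(B2)] Let $h,h_C,h_D$ be maps on $V$ such that $h_C=h$ on $\partial C$ and
$h_D=h$ on $\partial D$. A symbol which occurs in both $C$ and $D$ lies in
$\partial C\cap\partial D$. So the map $h'$ which equals $h_C$ on the symbols of
$C$, and $h_D$ elsewhere, equals $h_D$ on all symbols of $D$. By (B1), $h'=h$ on
$\partial(C\cup D)$.
\end{enumerate}

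\begin{definition}
Let $\rel X$ be a structure with a relation $R_D\subseteq X^{\partial D}$ for
each $\emptyset\neq D\subsetneq\Sigma$. For a map $h$ on $V$, we write $R_D(h)$
if $h|_{\partial D}\in R_D$. By convention, $R_\emptyset(h)$ is true and
$R_\Sigma(h)$ is false. We call $\rel X$ a \emph{$\Sigma$-system} if, for all
$h$ and all disjoint $C,D\subseteq\Sigma$,
\begin{equation}\label{eq:rule}
  R_C(h)\wedge R_D(h)\;\rightarrow\;R_{C\cup D}(h). \tag{$\ast$}
\end{equation}
\end{definition}

The rule~\eqref{eq:rule} is a finite set of universal Horn sentences in at most
$|V|$ variables. Thus $\Sigma$-systems are closed under substructures and finite
products. They are also closed under adding \emph{isolated} elements, by which
we mean elements that occur in no tuple of any relation.

Our first lemma on systems explains why they avoid $\Sigma$.

\begin{lemma}\label{lem:avoid}
There is a finite $\Sigma$-system $\rel L$ such that for no $\Sigma$-system
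$\rel Y$ do there exist homomorphisms
$f^{\rel Y}\colon\rel L^{\ar(f)}\to\rel Y$, $f\in V$, which satisfy the
identities of $\Sigma$.
\end{lemma}

\begin{proof}
Let $L=[\max_{f\in V}\ar(f)]$. A \emph{labeling} is a map $s\colon V\to L$ with
$s(f)\leq\ar(f)$ for all $f$. It \emph{solves} the identity~\eqref{eq:normal} if
$\pi(s(f))=s(g)$, which means that the identity holds when every symbol $v$ is
interpreted as the projection to coordinate $s(v)$. Let $R_D$ consist of the
restrictions to $\partial D$ of the labelings that solve all identities in $D$.
Since $\Sigma$ is non-trivial, this agrees with the convention that $R_\Sigma$
is false. By (B2), the resulting structure $\rel L$ satisfies~\eqref{eq:rule}.

Suppose that $\rel Y$ and the maps $f^{\rel Y}$ exist, and set
\[
  h(f):=f^{\rel Y}(1,2,\dots,\ar(f))\qquad(f\in V).
\]
Let $\iota\in\Sigma$ be the identity~\eqref{eq:normal}. For each $i\in[n]$,
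choose a labeling $s_i$ with $s_i(f)=i$ and $s_i(g)=\pi(i)$. Then
$R_{\{\iota\}}(s_i)$ holds in $\rel L$. Applying $f^{\rel Y}$ to $s_1,\dots,s_n$
pointwise, we get a map which satisfies $R_{\{\iota\}}$ in $\rel Y$. It sends
$f$ to $h(f)$, and $g$ to
\[
  f^{\rel Y}(\pi(1),\dots,\pi(n))=g^{\rel Y}(1,\dots,m)=h(g).
\]
As $\partial\{\iota\}\subseteq\{f,g\}$, we conclude that $R_{\{\iota\}}(h)$
holds in $\rel Y$. This is so for every $\iota\in\Sigma$, and repeated use
of~\eqref{eq:rule} yields $R_\Sigma(h)$, a contradiction.
\end{proof}

The second lemma says that systems amalgamate.

\begin{lemma}\label{lem:amalgam}
Let $\rel X_1,\rel X_2$ be $\Sigma$-systems which agree on $X_1\cap X_2$. Then
both are substructures of a $\Sigma$-system on $X_1\cup X_2$ in which every
non-isolated element is non-isolated in $\rel X_1$ or in $\rel X_2$.
\end{lemma}

\begin{proof}
Call a map $h$ on $V$ a \emph{witness} for $D\subseteq\Sigma$ if $D$ is a
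disjoint union of two possibly empty sets $D_1,D_2$ such that $R_{D_1}(h)$ holds
in $\rel X_1$ and $R_{D_2}(h)$ holds in $\rel X_2$. Let $R_D$ consist of the
restrictions to $\partial D$ of the witnesses for $D$. Since
$\partial D\subseteq\partial D_1\cup\partial D_2$, these tuples involve only
non-isolated elements of $\rel X_1$ and $\rel X_2$.

We check that $\rel X_1$ is a substructure; the case of $\rel X_2$ is symmetric.
Taking $D_2=\emptyset$ shows that all tuples of $\rel X_1$ are kept. Conversely,
let $h$ be a witness for $D$ with $h(\partial D)\subseteq X_1$. By (B1),
$\partial D_2\subseteq\partial D_1\cup\partial D$, so $h$ maps $\partial D_2$
into $X_1\cap X_2$. Hence $R_{D_2}(h)$ holds in $\rel X_1$ as well,
and~\eqref{eq:rule} gives $R_D(h)$ in $\rel X_1$. For $D=\Sigma$, this argument
shows that there is no witness, as our convention requires.

To check~\eqref{eq:rule}, suppose that $R_C(h)$ and $R_D(h)$ hold for disjoint
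$C,D$, with witnesses $h_C,h_D$ and splittings $C=C_1\cup C_2$,
$D=D_1\cup D_2$. The map $h'$ from (B2) satisfies $R_{C_i}$ and $R_{D_i}$ in
$\rel X_i$, and hence also $R_{C_i\cup D_i}$, for $i=1,2$. So $h'$ is a witness
for $C\cup D$, and it agrees with $h$ on $\partial(C\cup D)$.
\end{proof}

\section{No non-trivial height~1 condition is weakest}\label{sec:one}

Let $\Sigma$ be a non-trivial normal condition. By Lemma~\ref{lem:amalgam} and
Theorem~\ref{thm:fraisse}, the class of finite $\Sigma$-systems has a limit
$\rel B$. This is a homogeneous $\Sigma$-system into which all countable
$\Sigma$-systems embed. It is finitely bounded, because every violation
of~\eqref{eq:rule} involves at most $|V|$ elements.

\begin{lemma}\label{lem:qnu}
$\rel B$ has a quasi near unanimity polymorphism of arity $\ell:=2|\Sigma|+1$.
\end{lemma}

\begin{proof}
We define a structure $\rel A$ on $B^\ell$. For $h\colon V\to B^\ell$ with
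coordinates $h_1,\dots,h_\ell$, let $R_D(h)$ hold in $\rel A$ if $R_D(h_i)$
fails in $\rel B$ for at most $2|D|$ indices $i$. This makes $R_\emptyset$ true
and $R_\Sigma$ false. Moreover, $\rel A$ satisfies~\eqref{eq:rule}, since
$R_{C\cup D}(h_i)$ can fail only if $R_C(h_i)$ or $R_D(h_i)$ does. Thus there is
an embedding $e\colon\rel A\to\rel B$.

Let $\mu\colon B^\ell\to B^\ell$ replace each almost constant tuple by the
constant tuple with the same majority value, and fix all other tuples. It
changes at most one coordinate of each tuple. Since $|\partial D|\leq2|D|$ for
all $D$, the map $\mu$ is a homomorphism $\rel B^\ell\to\rel A$. Then
$e\circ\mu$ is the desired polymorphism.
\end{proof}

\begin{lemma}\label{lem:csp}
$\CSP(\rel B)$ can be solved in polynomial time.
\end{lemma}

\begin{proof}
Given a finite structure, keep adding the tuples demanded by~\eqref{eq:rule},
and reject if the rule ever demands $R_\Sigma$. As $\Sigma$ is fixed, this takes
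polynomial time. Since $\rel B$ satisfies~\eqref{eq:rule}, adding these tuples
does not change the set of homomorphisms to $\rel B$, and a rejection is
correct. If we do not reject, then we arrive at a finite $\Sigma$-system, and
this embeds into $\rel B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemma~\ref{lem:normal} we may assume that $\Sigma$ is normal. The structure
$\rel B$ above is itself finitely bounded and homogeneous. It contains a copy of
the system $\rel L$ of Lemma~\ref{lem:avoid}, and restricting polymorphisms to
this copy shows that $\Pol(\rel B)$ does not satisfy $\Sigma$. The other two
items are Lemmas~\ref{lem:qnu} and~\ref{lem:csp}.
\end{proof}

The algorithm in Lemma~\ref{lem:csp} is a Datalog program, so we also recover
the remark made in~\cite{BMOOPW} that $\rel B$ can be chosen with a CSP solvable
in Datalog.

\section{Uniform continuity matters}\label{sec:two}

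We now avoid all non-trivial conditions at once. To keep the number of orbits
small, the relations for the $n$-th condition will only be visible in the
presence of many distinct parameters.

\subsection{Systems with parameters}

Let $\Sigma_1,\Sigma_2,\dots$ list the non-trivial normal conditions up to
renaming of symbols. For each $n$, choose a constant $K_n\geq1$ with
\[
  \sum_{\emptyset\neq D\subsetneq\Sigma_n} b^{|\partial D|}\leq K_n2^b
  \qquad\text{for all integers } b\geq0,
\]
which is possible since the left-hand side is a polynomial in $b$. Then choose
integers $N_1<N_2<\cdots$ with $\sqrt{N_n}\geq2^{n+1}K_n$.

\begin{construction}
Take a unary symbol $Q$ and, for each $n$ and each
$\emptyset\neq D\subsetneq\Sigma_n$, a symbol $R_{n,D}$ of arity
$N_n+|\partial D|$. For a structure $\rel X$ in this signature and
$p\in X^{N_n}$, the \emph{fiber} $\rel X_p$ is the structure on $X$ with the
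relations $R_D:=\{t\mid (p,t)\in R_{n,D}\}$. We call $\rel X$ \emph{admissible}
if, for all $n$ and all $p\in X^{N_n}$,
\begin{enumerate}
\item[(A1)] $\rel X_p$ is a $\Sigma_n$-system;
\item[(A2)] $\rel X_p$ does not change when the entries of $p$ are permuted;
\item[(A3)] whenever $(p,t)\in R_{n,D}$, the entries of $p$ are distinct and lie
in $Q$, and the entries of $t$ lie outside $Q$.
\end{enumerate}
Let $\rel S$ be the limit of the class of finite admissible structures.
\end{construction}

Let us verify that the limit exists. The axioms are universal Horn sentences, so
admissibility is preserved by substructures and finite powers. By (A3), only
finitely many relations can be non-empty on a given finite set, so there are
countably many isomorphism types.

Suppose that two admissible structures $\rel X_1,\rel X_2$ agree on
$X_1\cap X_2$. On $X_1\cup X_2$, let $Q$ be the union of the two given unary
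relations, and choose one fiber for each $N_n$-element subset $P$ of $Q$. If $P$
is contained in both $X_1$ and $X_2$, amalgamate the two given fibers by
Lemma~\ref{lem:amalgam}. If $P$ is contained in only one of them, keep the given
fiber and add the remaining elements as isolated ones. All other fibers have
empty relations. The elements of $Q$ stay isolated in every fiber, so the result
is admissible, and it has $\rel X_1$ and $\rel X_2$ as substructures.

Thus $\rel S$ exists. It is homogeneous and admissible, and all countable
admissible structures embed into it. In particular, all finite powers of
$\rel S$ do.

\begin{lemma}\label{lem:growth}
$\rel S$ is $\omega$-categorical and has less than doubly exponential orbit
growth.
\end{lemma}

\begin{proof}
Consider a set of at most $k$ elements, of which $a$ lie in $Q$ and $b$ do not.
An admissible structure on it is determined by deciding, for each $n$, each
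$N_n$-element subset of $Q$, each $D$, and each of the $b^{|\partial D|}$ tuples
outside $Q$, whether $R_{n,D}$ holds. The standard bound
$\binom{a}{\lfloor a/2\rfloor}\leq 2^a/\sqrt a$ gives
$\binom aN\leq2^a/\sqrt N$ for all $N\geq1$. So the number of decisions is at
most
\[
  \sum_{n\geq1}\binom{a}{N_n}K_n2^b
  \leq 2^{a+b}\sum_{n\geq1}\frac{K_n}{\sqrt{N_n}}\leq2^{k-1}.
\]
By homogeneity, the orbit of a $k$-tuple is determined by the equalities among
its entries and by the structure induced on them. There are at most $k^k$
patterns of equalities and at most $2^k$ choices of $Q$. Hence
$o(k)\leq(2k)^k\,2^{2^{k-1}}$, and $o(k)/2^{2^k}\to0$.
\end{proof}

\begin{remark}
In \cite[Lemma~5.6]{BMOOPW}, a much smaller bound is established for infinitely
many $k$. Such a bound is available here too. Let $\varphi$ grow faster than
every polynomial. For $k<N_{n+1}$, only $\Sigma_1,\dots,\Sigma_n$ contribute to
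the count above, so $\log_2 o(k)$ is bounded by a polynomial in $k$ which does
not depend on $N_{n+1}$. Choosing each $N_{n+1}$ large enough, we get
$o(k)\leq2^{\varphi(k)}$ for all $k$ of the form $N_{n+1}-1$.
\end{remark}

\subsection{Global and local identities}

\begin{lemma}\label{lem:global}
$\Pol(\rel S)$ satisfies only trivial height~1 conditions.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, it suffices to show that each $\Sigma_n$ fails. Let
$\rel L$ be the system which Lemma~\ref{lem:avoid} provides for $\Sigma_n$. Add
a set $Q$ of $N_n$ new elements to $L$. Let the fiber at each enumeration of $Q$
be $\rel L$ with the new elements isolated, and let all other fibers have empty
relations. This structure is admissible and so embeds into $\rel S$. Hence there
is $p\in S^{N_n}$ such that $\rel S_p$ contains a copy of $\rel L$.

Suppose that some polymorphisms of $\rel S$ satisfy $\Sigma_n$. Identifying all
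variables in an identity gives $f(x,\dots,x)=g(x,\dots,x)$ for its two symbols.
As $\Sigma_n$ is normal, all these polymorphisms therefore have the same
diagonal $u(x):=f(x,\dots,x)$. Each of them preserves the relations $R_{n,D}$,
and so is a homomorphism from a power of $\rel S_p$ to the $\Sigma_n$-system
$\rel S_{u(p)}$, where $u$ is applied entrywise. Their restrictions to $\rel L$
contradict Lemma~\ref{lem:avoid}.
\end{proof}

\begin{lemma}[cf.\ {\cite[Theorem~1.5]{GJKMP}}]\label{lem:local}
No minion homomorphism $\xi\colon\Pol(\rel S)\to\Proj$ is uniformly continuous.
\end{lemma}

\begin{proof}
Suppose that the values of $\xi$ on binary polymorphisms depend only on their
restrictions to $F^2$, for some finite $F\subseteq S$. By (A3), only finitely
many relations of $\rel S$ contain a tuple with all entries in $F$. Choose
$k\geq3$ larger than their arities.

Let $T\subseteq F^k$ be the set of almost constant tuples. For $t\in T$, let
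$t^+\in F^{k+1}$ be $t$ followed by its majority value. We claim that
$t\mapsto t^+$ embeds the substructure of $\rel S^k$ on $T$ into
$\rel S^{k+1}$. Clearly the map is injective and reflects all relations. If a
relation holds on $t_1,\dots,t_r\in T$, then $r<k$, so there is a coordinate in
which each of $t_1,\dots,t_r$ has its majority value. The new coordinate is a
copy of that one. So the relation holds on $t_1^+,\dots,t_r^+$, which proves the
claim.

Choose embeddings $e\colon\rel S^{k+1}\to\rel S$ and
$f\colon\rel S^k\to\rel S$. After permuting the arguments of $e$, we may assume
that $\xi(e)$ is the last projection. By the claim, $f(t)\mapsto e(t^+)$ is an
isomorphism between finite substructures of $\rel S$. Composing $f$ with an
automorphism that extends it, we may assume that $f(t)=e(t^+)$ for all $t\in T$.

Now $\xi(f)$ is the $i$-th projection for some $i\leq k$. The two binary
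polymorphisms
\[
  f(x,\dots,x,y,x,\dots,x)\quad\text{and}\quad e(x,\dots,x,y,x,\dots,x,x),
\]
with $y$ in position $i$, agree on $F^2$. But $\xi$ sends the first one to the
projection onto $y$ and the second one to the projection onto $x$. This
contradicts the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:growth}, $\rel S$ is $\omega$-categorical with less than
doubly exponential orbit growth. Lemma~\ref{lem:global} and the compactness
argument in Section~\ref{sec:def} give a minion homomorphism
$\Pol(\rel S)\to\Proj$. By Lemma~\ref{lem:local}, there is no uniformly
continuous one.
\end{proof}

\end{document}
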